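# Covariant Lyapunov vectors: exact convergence laws for the dynamical algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical algorithm for covariant Lyapunov vectors (CLVs) is known to converge exponentially along almost every trajectory. Its mean error is dominated by rare trajectories and has been described by a heuristic large-deviation formula of Ginelli, Chaté, Livi and Politi. We determine the exact decay rate of every moment of the backward error, for any ergodic system with a non-degenerate spectrum and Jacobians of bounded condition number. We deduce that the formula is always correct for the second CLV, and show that it can fail for the third. For sufficiently noisy systems we prove it for all CLVs, find that its critical moment has the universal value $q_c=1/2$, and obtain all moments up to constant factors, including corrections $k^{-1/2}$ and $k^{-3/2}$ in the transient length $k$. For these systems we also treat finite forward transients, and prove that no algorithm using the same stretch of trajectory is more accurate by more than a constant factor.

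## 1. Introduction

Covariant Lyapunov vectors go back to the work of Oseledets [1] and Ruelle [2]. They became a practical tool in 2007, when Ginelli et al. [3] added a backward iteration to the Gram–Schmidt (GS) procedure used for Lyapunov exponents [4]. This "dynamical" algorithm is now widely used, together with several "static" ones [5–7].

Its convergence was analysed by Ershov and Potapov [8] for the forward stage and by Ginelli, Chaté, Livi and Politi [9] for the backward one. Noethen [10, 11] then gave complete proofs, which cover both stages, degenerate spectra and Hilbert spaces: for typical data, the error decays at least at the rate set by the neighbouring gaps of the Lyapunov spectrum. More recently, du Plessis, Hillebrand and Skokos [12] proposed to monitor convergence by comparing two independent runs.

Almost sure rates do not determine the mean error over an attractor, or the fraction of points at which a given transient is too short. Ref. [9] addressed this question heuristically. Let $\delta_k$ be the error on the $i$-th CLV after $k$ backward steps, and let $\gamma_k^{(j)}$ be the growth factor of the $j$-th CLV over the same interval. Put

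$$
y_k=\min\{1,\gamma_k^{(i)}/\gamma_k^{(i-1)}\},\qquad L(q)=\limsup_{k\to\infty}\frac1k\ln\langle y_k^q\rangle . \tag{1}
$$

Assuming that the error is confined to the plane of two consecutive CLVs, Ref. [9] arrived at a prediction that can be written as

$$
\limsup_{k\to\infty}\frac1k\ln\langle\delta_k^q\rangle=L(\min\{q,1\}). \tag{2}
$$

The original form uses a large-deviation function $S$ for the difference $k^{-1}\ln(\gamma_k^{(i)}/\gamma_k^{(i-1)})$ of finite-time exponents. When $S$ exists and is convex, Varadhan's lemma gives $L(q)=\sup_{\lambda\le0}[q\lambda-S(\lambda)]$, which is constant beyond $q_c=S'(0^-)$.

To our knowledge, Eq. (2) has been neither proved nor disproved. Exponential bounds on the mean are known for independent random matrices [13, 14], and there are effective versions of Oseledets' theorem [15, 16], but these do not identify the rates.

The aim of this paper is to settle Eq. (2) and to go beyond the exponential scale. Sections 2 and 3 collect some elementary tools and describe the algorithm. In Section 4 we find the exact rates without any mixing or hyperbolicity assumption (Theorem 1), prove Eq. (2) for $i=2$ (Theorem 2) and disprove it for $i=3$. In Section 5 we turn to noisy systems, where $q_c=1/2$ and all moments can be found up to constants (Theorem 3). Section 6 includes the forward transient and compares the algorithm with all possible competitors (Theorem 4). Examples are discussed in Section 7, and open questions in Section 8.

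## 2. Basic tools

### 2.1. Oseledets' splitting and flags

Let $(J_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence of real invertible $N\times N$ matrices, such as the Jacobians along a trajectory, with $\langle\ln^+\|J_n^{\pm1}\|\rangle<\infty$. Write

$$
M_{k,n}=J_{n+k-1}\cdots J_n,\quad M_k=M_{k,0},\quad M_{-k}=M_{k,-k}^{-1},\quad \kappa_n=\|J_n\|\,\|J_n^{-1}\| .
$$

We assume throughout that the spectrum is non-degenerate, $\lambda_1>\dots>\lambda_N$.

A *flag* $F$ is a nested sequence of subspaces $F^{(j)}$ of dimension $j$. A random line, subspace or flag is *uniform* if its law is rotation invariant. We use the following standard consequences of Oseledets' theorem [2, 10, 17].

- There are unit vectors $v_n^{(j)}$, the CLVs, such that $M_kv_0^{(j)}=\pm\gamma_k^{(j)}v_k^{(j)}$ and $k^{-1}\ln\gamma_k^{(j)}\to\lambda_j$ as $k\to\pm\infty$.
- The *fast flag* $\Gamma_n$, where $\Gamma_n^{(j)}$ is spanned by the first $j$ CLVs, depends only on the $J_l$ with $l<n$. The smallest singular value of $M_k|\Gamma_0^{(j)}$ has exponential rate $\lambda_j$.
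- The *slow flag* $\Theta_n$, where $\Theta_n^{(j)}$ is spanned by the last $j$ CLVs, depends only on the $J_l$ with $l\ge n$. If $W$ is an independent uniform flag, then $M_k^{-1}W\to\Theta_0$ in probability.

The distance $d$ between two lines is the sine of their angle. It is equivalent to the distance of Ref. [9] once the signs of the vectors are matched. Note that $d^q$ is also a metric for $q\le1$.

We write $A\asymp B$ if $A/B$ lies between two positive constants. These, like the constants $c$ and $C$, may depend on $q$ and on the system, but not on the transient lengths. Two probability laws are *comparable* if each is at most a constant times the other.

### 2.2. Singular values and random directions

Let $B$ be an invertible map between Euclidean spaces of dimension $n\ge2$, with singular values $\sigma_1\ge\dots\ge\sigma_n$. Set

$$
\rho_j(B)=\sigma_{j+1}(B)/\sigma_j(B).
$$

The constants in the next two lemmas do not depend on $B$.

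> **Lemma 1.** *For independent uniform directions $e,e'$, the average $\langle d(Be,Be')^q\rangle$ is at least $c\,\rho_1(B)^{\min\{q,1\}}$ for every $q>0$, and at most $C\rho_1(B)^q$ for $0<q<1$.*

*Proof.* We may take $B$ diagonal, with decreasing entries $1,\rho,\dots$, and $e,e'$ standard Gaussian vectors. The distance of $Be$ from the first axis is at most $\rho\|e\|/|e_1|$. This gives the upper bound.

For $t\in[\rho,1]$, consider the event that $e_1\in[t,2t]$, that $e_2,e_1',-e_2'\in[1,2]$, and that all other coordinates lie in $[-1,1]$. Its probability is at least $ct$. On this event $\|Be\wedge Be'\|\ge\rho$, $\|Be\|\le2t\sqrt n$ and $\|Be'\|\le2\sqrt n$, so that $d(Be,Be')\ge\rho/(4nt)$. Take $t=1$ if $q\le1$, and $t=\rho$ otherwise. ∎

> **Lemma 2.** *Let $F$ be a uniform flag. There are random variables $\alpha_b\in(0,1]$, whose laws do not depend on $B$ and satisfy $\langle\alpha_b^{-q}\rangle<\infty$ for $q<1$, such that*
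> $$\alpha_b\,\sigma_b(B)\le\sigma_b(B|F^{(a)})\le\sigma_b(B)\qquad(b\le a).$$
> *In particular, $\langle\rho_j(B|F^{(j+1)})^q\rangle\asymp\rho_j(B)^q$ for $0<q<1$.*

*Proof.* Let $\Pi$ project onto the first $b$ right singular vectors of $B$, and let $\alpha_b$ be the minimum of $\|\Pi x\|$ over unit vectors $x\in F^{(b)}$. Since $\|Bx\|\ge\sigma_b\|\Pi x\|$, both inequalities follow from the max–min principle.

Represent $F^{(b)}$ as the column space of a Gaussian $n\times b$ matrix $G$, written in the basis of right singular vectors, with upper square block $G_1$. Then $\alpha_b^{-1}\le\|G\|\,\|G_1^{-1}\|$. The norm of each row of $G_1^{-1}$ is the inverse of the distance of one column of $G_1$ from the span of the others. That distance is the modulus of a standard Gaussian variable, so Hölder's inequality gives $\langle\alpha_b^{-q}\rangle<\infty$.

Finally, $\rho_j(B|F^{(j+1)})/\rho_j(B)$ lies between $\alpha_{j+1}$ and $1/\alpha_j$. ∎

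> **Lemma 3.** *Suppose that a family of random variables $Y\in[0,1]$ satisfies $\langle Y^{2/3}\rangle\asymp\langle Y^{3/4}\rangle\asymp b$. Then $\mathrm{Prob}(Y>\varepsilon)\asymp b$ for each sufficiently small fixed $\varepsilon>0$, and $\langle Y^q\rangle\asymp b$ for each $q\ge3/4$.*

*Proof.* The lower bounds follow from $\langle Y^{3/4}\rangle\le\varepsilon^{1/12}\langle Y^{2/3}\rangle+\mathrm{Prob}(Y>\varepsilon)$. The upper bounds follow from Markov's inequality and $Y^q\le Y^{3/4}$. ∎

## 3. The dynamical algorithm

A uniformly distributed orthonormal frame is chosen at time $-m$. It is evolved up to time $k$ by QR decompositions,

$$
M_{l,n}G_n=G_{n+l}R_{l,n},
$$

where $R_{l,n}$ is upper triangular with positive diagonal. A uniform direction $e_k$ is then drawn in the span of the first $i$ columns of $G_k$, for instance by using independent Gaussian coefficients. It is iterated back to time $0$ with the inverses of the triangular factors.

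In exact arithmetic the output is the line $u_{m,k}$ spanned by $M_k^{-1}e_k$. Its error is $\delta_{m,k}=d(u_{m,k},v_0^{(i)})$.

Until Section 6 we suppose, as in Ref. [9], that the forward stage has converged. Thus $i\ge2$, $e_k$ is uniform in $\Gamma_k^{(i)}$, and we write $u_k$ and $\delta_k$. Averages are taken over both the trajectory and the initialization. The relevant quantity turns out to be

$$
r_k=\rho_{i-1}\big(M_k|\Gamma_0^{(i)}\big)=\rho_1\big(M_k^{-1}|\Gamma_k^{(i)}\big),
$$

the ratio of the two smallest singular values of the leading $i\times i$ block of $R_{k,0}$. Our starting point is the pair of inequalities

$$
\langle\delta_k^q\rangle\ge c\,\langle r_k^{\min\{q,1\}}\rangle\quad(q>0),\qquad
\langle\delta_k^q\rangle\le C\sum_{n\ge k}\langle\kappa_n^N r_n^q\rangle\quad(0<q<1). \tag{3}
$$

To prove the first, take two independent runs along the same trajectory. Then $d(u_k,u_k')^q\le2^q(\delta_k^q+\delta_k'^q)$, and Lemma 1 applies.

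The second uses a telescoping sum, as do the classical proofs of Oseledets' theorem [2]. Make an independent run from each time $n\ge k$. The line $u_{n+1}$ is the output of a run started at time $n$ from $J_n^{-1}e_{n+1}$. With respect to the uniform law in $\Gamma_n^{(i)}$, this direction has density

$$
|\det(J_n|\Gamma_n^{(i)})|\,\|J_nx\|^{-i}\le\kappa_n^N
$$

at the unit vector $x$. Lemma 1 therefore gives $\langle d(u_n,u_{n+1})^q\rangle\le C\langle\kappa_n^Nr_n^q\rangle$.

By the triangle inequality, it remains to check that $\delta_n\to0$ in probability. Write the unit vector $e_n$ as $av_n^{(i)}+w$, with $w\in\Gamma_n^{(i-1)}$. Then $|a|\ge\eta$, where $\eta>0$ is the distance of $e_n$ from $\Gamma_n^{(i-1)}$ and has a law independent of $n$. Hence $u_n$ is spanned by $v_0^{(i)}$ plus a vector of norm at most

$$
(1+\eta^{-1})\,\gamma_n^{(i)}\big/\sigma_{i-1}\big(M_n|\Gamma_0^{(i-1)}\big).
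$$

This tends to zero in probability because $\lambda_i<\lambda_{i-1}$, which proves Eq. (3).

## 4. Convergence in general ergodic systems

In this section we assume that $\kappa_n\le K$ for some constant $K$. This holds for every diffeomorphism on a compact invariant set.

### 4.1. The exact rate

Define $\Psi(q)=\limsup_k k^{-1}\ln\langle r_k^q\rangle$.

> **Theorem 1.** *For every $i\ge2$ and $q>0$,*
> $$\limsup_{k\to\infty}\frac1k\ln\langle\delta_k^q\rangle=\Psi(\min\{q,1\}).$$
> *If the upper limit defining the right-hand side is a limit, so is the one on the left.*

*Proof.* The first inequality in (3) gives the lower bound, for both upper and lower limits.

For $q<1$, the upper bound is trivial if $\Psi(q)=0$. If $\Psi(q)<0$, it follows by summing the second inequality in (3).

For $q\ge1$, use $\delta_k^q\le\delta_k^p$ and let $p\uparrow1$. The function $\Psi$ is convex and satisfies $-q\ln K\le\Psi(q)\le0$, so it is continuous at $1$. ∎

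Thus the saturation of the rates for $q\ge1$ predicted in Ref. [9] holds in general. What has to be examined is whether $\Psi$ can be replaced by $L$.

### 4.2. The second covariant vector

When two CLVs are nearly tangent, $y_k$ can be much larger than $r_k$. For $i=2$, however, this forces the singular values to approach each other on some longer time interval, and the rates are unaffected.

> **Theorem 2.** *For $i=2$, Eq. (2) holds for every $q>0$. If $L(\min\{q,1\})$ is negative and is given by a limit in (1), then the left-hand side of (2) is a limit too.*

*Proof.* Let $r_{j,l}=\rho_1(M_{l-j,j}|\Gamma_j^{(2)})$ for $j\le l$. We claim that, along almost every trajectory,

$$
r_k\le y_k\le(2K\ln K)^2\sum_{j\le0}\ \sum_{l\ge k}r_{j,l}. \tag{4}
$$

This is a pointwise counterpart of the relation between singular value gaps and dominated splittings [18]. The first inequality holds because both growth factors lie between the two singular values.

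For the second, define points $z_n$ of the upper half-plane, for $n\in\mathbb Z$, by

$$
\|M_n(av_0^{(1)}+bv_0^{(2)})\|^2=(\gamma_n^{(1)})^2\,|a-z_nb|^2\qquad(a,b\in\mathbb R).
$$

Then $|z_n|=\gamma_n^{(2)}/\gamma_n^{(1)}$. In particular $|z_0|=1$, $z_n\to0$ as $n\to+\infty$, and $z_n\to\infty$ as $n\to-\infty$.

Let $\ell$ denote hyperbolic distance. The quadratic forms $|a-zb|^2/\mathrm{Im}\,z$ have determinant one, and the eigenvalues of one of them relative to another are $e^{\pm\ell(z,z')}$. Consequently

$$
r_{j,l}=e^{-\ell(z_j,z_l)},\qquad \ell(z_n,z_{n+1})\le\ln K .
$$

For $s>0$, map the half-plane onto the unit disc by $w=(z-\mathrm is)/(z+\mathrm is)$. At hyperbolic distance $t$ from $\mathrm is$, the ratio of Euclidean length in the disc to hyperbolic length is $\frac12\cosh^{-2}(t/2)\le2e^{-t}$. Integrating along a geodesic segment gives

$$
|w_{n\pm1}-w_n|\le2K\ln K\;e^{-\ell(z_n,\mathrm is)} .
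$$

Note that $\mathrm{Re}\,w$ has the sign of $|z|-s$. For $s=1$ we have $\mathrm{Re}\,w_0=0$, while $w_n\to1$ as $n\to-\infty$. For $s=y_k$ we have $\mathrm{Re}\,w_k\ge0$, while $w_n\to-1$ as $n\to+\infty$. Each of these two paths has Euclidean length at least one, so

$$
\sum_{j\le0}e^{-\ell(z_j,\mathrm i)}\ge\frac1{2K\ln K},\qquad
\sum_{l\ge k}e^{-\ell(z_l,\mathrm iy_k)}\ge\frac1{2K\ln K}.
$$

Since $\ell(\mathrm i,\mathrm iy_k)=-\ln y_k$, the triangle inequality gives $r_{j,l}\ge e^{-\ell(z_j,\mathrm i)}\,y_k\,e^{-\ell(z_l,\mathrm iy_k)}$. Summing over $j$ and $l$ proves (4).

For $q\le1$, stationarity now yields

$$
\langle r_k^q\rangle\le\langle y_k^q\rangle\le C\sum_{n\ge k}(n-k+1)\langle r_n^q\rangle . \tag{5}
$$

Hence $\Psi(q)=L(q)$, and Theorem 1 gives Eq. (2).

Suppose finally that $L(q)<0$ is a limit, and fix $\eta>0$. The terms with $n>(1+\eta)k$ in (5) are exponentially smaller than $\langle y_k^q\rangle$. In the remaining terms, $r_n\le K^{\eta k}r_k$. Therefore $\liminf k^{-1}\ln\langle r_k^q\rangle\ge L(q)-q\eta\ln K$, and we let $\eta\to0$. ∎

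### 4.3. A counterexample for the third vector

Take $J_n=\mathrm{diag}(e^{\eta_n},1,e^{-1})$, where the $\eta_n$ are independent and equal $2$ or $-1$ with probability $1/2$. The exponents are $1/2,0,-1$, and the CLVs are the coordinate axes.

For $i=3$ we have $y_k=e^{-k}$, so $L(q)=-q$. However, with probability $2^{-k}$ all of $\eta_0,\dots,\eta_{k-1}$ equal $-1$, and then $r_k=1$. By (3),

$$
\langle\delta_k^q\rangle\ge c\,2^{-k},
$$

which contradicts Eq. (2) for every $q>\ln2$. The error is caused here by fluctuations of a non-adjacent exponent, which $\Psi$ takes into account and $L$ does not.

## 5. Convergence in noisy systems

### 5.1. The universal law

Let $x_{n+1}=f(\omega_n,x_n)$ and $J_n=J(\omega_n,x_n)$, where the $\omega_n$ are independent and identically distributed. The process is stationary and ergodic, $x_n$ has law $\mu$ on a standard Borel space, and the noise from time $n$ onwards is independent of $x_n$ and of the past. Instead of bounding $\kappa_n$, we assume that

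$$
\sup_x\big\langle(\|J(\omega,x)\|+\|J(\omega,x)^{-1}\|)^p\big\rangle<\infty\quad\text{for all }p>0. \tag{6}
$$

If $F_{n+1}=J_nF_n$, then $\xi_n=(x_n,F_n^{(1)},\dots,F_n^{(i)})$ is a Markov chain. We require the noise to spread it out.

> **Condition $(H_i)$.** *The chain has an invariant set $\mathcal X$ which almost surely contains $(x_n,\Gamma_n^{(1)},\dots,\Gamma_n^{(i)})$. There are a time $n_0$ and a probability measure $\nu$ on $\mathcal X$ such that*
> $$c\,\nu\le\mathrm{Prob}(\xi_{n_0}\in\cdot\mid\xi_0=\xi)\le C\nu\qquad\text{for all }\xi\in\mathcal X.$$
> *Under $\nu$, given $x$ and $F^{(i)}$, the other subspaces form a uniform flag of $F^{(i)}$.*

The dynamics need not be isotropic, and the noise may be arbitrarily weak (see Section 7). By stationarity, the law $\nu_*$ of $(x_0,\Gamma_0^{(1)},\dots,\Gamma_0^{(i)})$ is comparable with $\nu$.

For $j<i$, define

$$
X_k=\ln\frac{[R_{k,0}]_{j+1,j+1}}{[R_{k,0}]_{j,j}},\qquad
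\Lambda_j(q)=\lim_{k\to\infty}\frac1k\ln\langle e^{qX_k}\rangle ,
$$

so that $X_k/k$ is the difference of two consecutive finite-time GS exponents. Put

$$
b_j(k,q)=\begin{cases}
e^{k\Lambda_j(q)}, & 0<q<1/2,\\
k^{-1/2}\,e^{k\Lambda_j(1/2)}, & q=1/2,\\
k^{-3/2}\,e^{k\Lambda_j(1/2)}, & q>1/2.
\end{cases} \tag{7}
$$

> **Theorem 3.** *Assume $(H_i)$. For $j<i$, the function $\Lambda_j$ exists, is analytic and strictly convex, and satisfies $\Lambda_j(q)=\Lambda_j(1-q)$ and $\Lambda_j'(0)=\lambda_{j+1}-\lambda_j$. For every $q>0$ and every sufficiently small fixed $\varepsilon>0$,*
> $$\langle\delta_k^q\rangle\asymp b_{i-1}(k,q),\qquad \mathrm{Prob}(\delta_k>\varepsilon)\asymp k^{-3/2}e^{k\Lambda_{i-1}(1/2)} .$$

The proof occupies the rest of this section.

### 5.2. Transfer operators

We follow the usual spectral approach to random products [13]. For a real weight $\phi(\omega_0,\xi_0)$ with $|\phi|\le N^2\ln\kappa_0$, define on $L^\infty(\nu)$

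$$
(\mathcal L_zg)(\xi)=\langle e^{z\phi}g(\xi_1)\mid\xi_0=\xi\rangle .
$$

This is well defined because $\nu$ has the same null sets as the stationary law $\nu_*$. By (6), it is an entire function of $z$.

For real $z$, the Cauchy–Schwarz inequality and $(H_i)$ give the pointwise bounds

$$
|\mathcal L_z^{n_0}g|\le C\|g\|_{L^2(\nu)},\qquad
\mathcal L_z^{n_0}g\ge\frac{(\mathcal L_0^{n_0}\sqrt g)^2}{\mathcal L_{-z}^{n_0}1}\ge c\Big(\int\sqrt g\,d\nu\Big)^2,
$$

the second for $g\ge0$. The first bound and Bessel's inequality show that $\mathcal L_z^{n_0}$ is Hilbert–Schmidt on $L^2$. It also maps $L^2$ boundedly into $L^\infty$, so its square is compact on $L^\infty$. By the second bound, this square is strongly positive.

By the Krein–Rutman theorem [19, Theorem 19.3], $\mathcal L_z^{2n_0}$ has an algebraically simple positive eigenvalue that strictly dominates the rest of its spectrum, with an eigenfunction bounded away from zero. The same then holds for $\mathcal L_z$, which commutes with it. Call the leading eigenvalue of $\mathcal L_z$ $e^{\Lambda(z)}$.

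Now take $\phi=X_1$, whose sum along the chain is $X_k$. Analytic perturbation theory [20] gives, for $z$ in a complex neighbourhood of any real $q$,

$$
Z_k(z):=\langle e^{zX_k}\rangle_\nu=A(z)\,e^{k\Lambda(z)}+O\big(e^{k(\Lambda(q)-\eta)}\big), \tag{8}
$$

with $A$ and $\Lambda$ analytic, $A(q)>0$ and $\eta>0$. The subscript indicates the law of $\xi_0$.

The same expansion, with another $A$, holds for $\nu_*$. Thus $\Lambda=\Lambda_j$, and this function is convex by Hölder's inequality. Differentiating the expansion at zero and using $\langle X_k\rangle_{\nu_*}=k(\lambda_{j+1}-\lambda_j)$ gives the stated value of $\Lambda'(0)$, which is negative.

### 5.3. Reduction to a plane

Let $\xi_0=(x_0,F)$ have law $\nu$. Let $T$ be the $2\times2$ block of $R_{k,0}$ in rows and columns $j,j+1$, and put $D_k=-\ln\rho_1(T)$. We first show that

$$
\big\langle\rho_j(M_k|F^{(j+1)})^q\big\rangle_\nu\asymp\langle e^{-qD_k}\rangle_\nu\qquad(0<q<1). \tag{9}
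$$

Let $B$ be the inverse adjoint of $M_k|F^{(j+1)}$, so that $\rho_1(B)=\rho_j(M_k|F^{(j+1)})$. In the GS bases $B$ is lower triangular. It therefore acts as $(T^{-1})^{\mathsf T}$ on the orthogonal complement of $F^{(j-1)}$ in $F^{(j+1)}$. Given $M_k$ and $F^{(j+1)}$, this plane is uniform, so Lemma 2 gives (9).

Next, $T$ represents the map induced by $M_k$ on $F^{(j+1)}/F^{(j-1)}$. Hence $D_k$ does not depend on $F^{(j)}$, which defines a uniform line in this quotient. If $e$ is a unit vector on that line, then

$$
e^{-X_k}=\frac{\|Te\|^2}{|\det T|}=e^{D_k}\cos^2\theta+e^{-D_k}\sin^2\theta , \tag{10}
$$

with $\theta$ uniform and independent of $D_k$. Laplace's integral for the Legendre function [21, §7.4] gives

$$
Z_k(z)=\langle P_{-z}(\cosh D_k)\rangle_\nu . \tag{11}
$$

Since $P_{-z}=P_{z-1}$, we obtain $\Lambda(q)=\Lambda(1-q)$. This is an instance of the classical Weyl symmetry of spherical functions [22]. Related identities for generalized Lyapunov exponents appear in Refs. [23, 24].

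Being analytic, convex, symmetric and non-constant, $\Lambda$ is strictly convex. It is negative on $(0,1)$, with its minimum at $1/2$.

We also need $\Lambda''(1/2)>0$. Write $\Lambda(\frac12+z)-\Lambda(\frac12)=az^{2l}+\cdots$ with $a\ne0$. By (8), the characteristic functions $Z_k(\frac12+\mathrm i\tau k^{-1/(2l)})/Z_k(\frac12)$ converge to $\exp[a(\mathrm i\tau)^{2l}]$. By Lévy's theorem, this limit is a characteristic function. If $l\ge2$, its law would have zero second moment, forcing $a=0$. Hence $l=1$.

Finally, Eq. (10) gives $e^{-qD_k}\le e^{qX_k}\le e^{-qD_k}|\cos\theta|^{-2q}$. The last factor is integrable for $q<1/2$, so

$$
\langle e^{-qD_k}\rangle_\nu\asymp Z_k(q)\asymp e^{k\Lambda(q)}\qquad(0<q<1/2). \tag{12}
$$

### 5.4. The critical moment and beyond

The remaining moments are obtained by spherical harmonic analysis. The idea comes from Bougerol's local limit theorem [25], which contains the exponent $3/2$ for independent $2\times2$ matrices. We need only Mehler's formula [21, §7.4],

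$$
\tanh(\pi\tau)\,P_{-1/2+\mathrm i\tau}(\cosh D)=\frac2\pi\int_D^\infty\frac{\sin\tau u\;du}{\sqrt{2\cosh u-2\cosh D}} .
$$

Choose $\tau_0>0$ so small that, for $0\le\tau\le\tau_0$, Eq. (8) holds at $z=\frac12+\mathrm i\tau$ and $\mathrm{Re}\,\Lambda(z)\le\Lambda(\frac12)-c\tau^2$. Let $w$ be supported in $[0,\tau_0]$, with $\tau w(\tau)$ bounded, and put $\hat w(u)=\int_0^\infty w(\tau)\sin\tau u\,d\tau$. Mehler's formula and (11) give

$$
\int_0^{\tau_0}w(\tau)\tanh(\pi\tau)\,Z_k(\tfrac12+\mathrm i\tau)\,d\tau=\frac2\pi\langle I(D_k)\rangle_\nu,\qquad
I(D)=\int_D^\infty\frac{\hat w(u)\,du}{\sqrt{2\cosh u-2\cosh D}} . \tag{13}
$$

Fubini's theorem applies because $|w(\tau)\sin\tau u|\le Cu$. We estimate the two sides separately.

*The left-hand side.* Suppose that $w(\tau)/\tau^{\beta-1}$ is bounded and has a positive limit at zero, where $\beta\ge0$. Insert (8), substitute $\tau=t/\sqrt k$ and use dominated convergence. The left-hand side is then asymptotic to a positive constant times $k^{-(\beta+1)/2}e^{k\Lambda(1/2)}$.

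*The right-hand side.* Suppose that $\hat w(u)\asymp u(1+u)^{-1-a}$ on $(0,\infty)$, where $a\ge0$. Then

$$
I(D)\asymp e^{-D/2}(1+D)^{-a}.
$$

The lower bound comes from the range $D+1\le u\le D+2$. For the upper bound, use

$$
2\cosh u-2\cosh D=e^u(1-e^{-u-D})(1-e^{D-u}),\qquad 1-e^{-u-D}\ge\frac u{1+u}.
$$

The integrand is thus at most $C(1+D)^{-a}e^{-u/2}(1-e^{D-u})^{-1/2}$, whose integral is $C\pi(1+D)^{-a}e^{-D/2}$.

It remains to choose $w$. With $\tau_1=\tau_0/3$, let

$$
\Phi(u)=\int_0^{\tau_1}(\tau_1-\tau)^2\cos\tau u\,d\tau=\frac{2(\tau_1u-\sin\tau_1u)}{u^3}\asymp(1+u)^{-2}.
$$

First take $w(\tau)=(\tau_1-\tau)^2/\tau$ on $(0,\tau_1]$. Then $\hat w(u)=\int_0^u\Phi\asymp u/(1+u)$, so $\beta=a=0$ and

$$
\langle e^{-D_k/2}\rangle_\nu\asymp k^{-1/2}e^{k\Lambda(1/2)} . \tag{14}
$$

Next, for $p=2,3$, take $w(\tau)=\frac2\pi\int_0^\infty u\,\Phi(u)^p\sin\tau u\,du$. Up to a constant, this is the derivative of the Fourier transform of $\Phi^p$. That transform is a $p$-fold convolution of a function supported in $[-\tau_1,\tau_1]$, so $w$ vanishes beyond $\tau_0$.

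Fourier inversion gives $\hat w=u\Phi^p$, so $a=2p-1$. Since $0<\int_0^\infty u^2\Phi^p\,du<\infty$, we have $\beta=2$. Hence

$$
\big\langle e^{-D_k/2}(1+D_k)^{-3}\big\rangle_\nu\asymp\big\langle e^{-D_k/2}(1+D_k)^{-5}\big\rangle_\nu\asymp k^{-3/2}e^{k\Lambda(1/2)} . \tag{15}
$$

For $q>1/2$, this bounds $\langle e^{-qD_k}\rangle_\nu$ from above. For the converse, the second average in (15) is at most $\mathrm{Prob}(D_k\le t)$ plus $(1+t)^{-2}$ times the first. A large fixed $t$ therefore gives $\mathrm{Prob}(D_k\le t)\ge c\,k^{-3/2}e^{k\Lambda(1/2)}$, which yields the matching lower bound.

Together with (9), (12) and (14), this shows that

$$
\big\langle\rho_j(M_k|F^{(j+1)})^q\big\rangle_\nu\asymp b_j(k,q)\qquad(0<q<1,\ j<i). \tag{16}
$$

Since $\nu_*$ and $\nu$ are comparable, $\langle r_k^q\rangle\asymp b_{i-1}(k,q)$. In Eq. (3), the independence of $\omega_n$ from the past and (6) give $\langle\kappa_n^Nr_n^q\rangle\le C\langle r_n^q\rangle$. The terms decay exponentially, so their sum is of the order of the first one.

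This proves Theorem 3 for $q<1$. Lemma 3 gives the higher moments and the probability estimate. ∎

## 6. Finite forward transients and other algorithms

We now assume $(H_N)$ on the whole space of pairs $(x,F)$. Since $\nu$ and $\nu_*$ are comparable, we may take $\nu$ to be the product of $\mu$ and the uniform law on flags.

All the information in the time window $[-m,k]$ is contained in

$$
\mathcal D=(x_{-m},\omega_{-m},\dots,\omega_{k-1}).
$$

By an *estimator* we mean any line $\hat u$ that is a measurable function of $\mathcal D$ and of independent random numbers. This includes the static algorithms [5–7], and also methods that know the law of the system. We set $b_0=b_N=0$.

> **Theorem 4.** *Let $1\le i\le N$ and $q>0$. Uniformly in $m,k\ge1$,*
> $$\langle\delta_{m,k}^q\rangle\ \asymp\ \inf_{\hat u}\big\langle d(\hat u,v_0^{(i)})^q\big\rangle\ \asymp\ b_i(m,q)+b_{i-1}(k,q), \tag{17}$$
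> *where the infimum is over all estimators. For $i\ge2$ one also has $\langle y_k^q\rangle\asymp b_{i-1}(k,q)$. Thus Eq. (2) holds, with $L(q)=\Lambda_{i-1}(\min\{q,1/2\})$ and $q_c=1/2$.*

### 6.1. The flags at the ends of the window

The proof rests on the following observation.

> **Lemma 4.** *Given $\mathcal D$, the law of $(\Gamma_{-m},\Theta_k)$ is comparable with that of two independent uniform flags, uniformly in $m,k\ge0$.*

*Proof.* The flag $\Gamma_{-m}$ depends on the past of the window, while $\Theta_k$ depends on $x_k$ and on later noise. They are therefore independent given $\mathcal D$. Their conditional laws are those of $\Gamma_{-m}$ given $x_{-m}$ and of $\Theta_k$ given $x_k$. The first is comparable with the uniform law because $\nu_*$ is comparable with $\nu$.

For the second, apply Section 5.2 with $e^\phi$ equal to the Jacobian determinant of the map $F\mapsto J_0F$ on flags. This determinant is $\prod_{a<b}[R_{1,0}]_{b,b}/[R_{1,0}]_{a,a}$, so $\phi$ is an admissible weight. We obtain a function $h(x,F)$, bounded above and away from zero, with $\mathcal L_1h=\zeta h$.

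Let $H(x)=\int h(x,F)\,dF$. A change of variables gives $\langle H(x_1)\mid x_0\rangle=\zeta H(x_0)$, and stationarity forces $\zeta=1$. Then $H$ is constant, because the leading eigenvalue of $\mathcal L_0$ is simple. We normalize it to one.

Given the trajectory, draw a flag $W$ with density $h(x_n,\cdot)$. The identity $\mathcal L_1^nh=h$ says that $M_n^{-1}W$ has density $h(x_0,\cdot)$ given $x_0$. Since $h$ is bounded, $M_n^{-1}W\to\Theta_0$ in probability, as for a uniform flag. Hence $\Theta_0$ has density $h(x_0,\cdot)$ given $x_0$. ∎

### 6.2. The algorithm as an intersection of subspaces

Put $M_-=M_{m,-m}$ and $M_+=M_k$. For a generic pair of flags, define the line

$$
U(F,W)=M_-F^{(i)}\cap M_+^{-1}W^{(N-i+1)} .
$$

The true CLV spans $U(\Gamma_{-m},\Theta_k)$.

Let $F,F',W,W'$ be uniform flags, independent of each other and of the dynamics. The space $W^{(N-i+1)}$ meets any fixed $i$-dimensional space in a uniform line. The output of the dynamical algorithm can therefore be represented as $U(F,W)$. By Lemma 4,

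$$
\langle\delta_{m,k}^q\rangle\asymp E:=\big\langle d(U(F,W),U(F',W'))^q\big\rangle .
$$

For any estimator, the triangle inequality and Lemma 4 give

$$
E\le2^{q+1}\big\langle d(\hat u,U(F,W))^q\big\rangle\le C\big\langle d(\hat u,v_0^{(i)})^q\big\rangle .
$$

Since $u_{m,k}$ is itself an estimator, this proves the first relation in (17).

To evaluate $E$, let $q<1$ and change one flag at a time:

$$
E_+=\big\langle d(U(F,W),U(F,W'))^q\big\rangle,\qquad
E_-=\big\langle d(U(F,W),U(F',W))^q\big\rangle .
$$

The triangle inequality gives $E\le E_++E_-$. Passing through a third, fully independent output gives $E_\pm\le2E$. Thus $E\asymp E_++E_-$. Note that $E_+=0$ for $i=1$ and $E_-=0$ for $i=N$.

In $E_+$, two independent uniform lines of $M_+M_-F^{(i)}$ are mapped by $M_+^{-1}$. By Lemma 4, the laws of $(M_+,M_-F)$, $(M_+,\Gamma_0)$ and $(M_+,F)$ are comparable. Lemmas 1 and 2 then give

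$$
E_+\asymp\big\langle\rho_{i-1}(M_+|M_-F^{(i)})^q\big\rangle\asymp\langle\rho_{i-1}(M_+)^q\rangle .
$$

In $E_-$, two independent uniform lines of $M_-^{-1}M_+^{-1}W^{(N-i+1)}$ are mapped by $M_-$. The laws of $(M_-,M_+^{-1}W)$, $(M_-,\Theta_0)$ and $(M_-,W)$ are comparable, so

$$
E_-\asymp\big\langle\rho_{N-i}(M_-^{-1}|W^{(N-i+1)})^q\big\rangle\asymp\langle\rho_{N-i}(M_-^{-1})^q\rangle=\langle\rho_i(M_-)^q\rangle .
$$

By Lemma 2 and Eq. (16), $\langle\rho_j(M_n)^q\rangle\asymp b_j(n,q)$. This proves (17) for $q<1$, and Lemma 3 extends it to all $q$.

### 6.3. Growth factors of the covariant vectors

To estimate $y_k$, take $m=0$ and use Lemma 4 to replace $(\Gamma_0,\Theta_k)$ by $(F,W)$. The $j$-th CLV becomes a line in $F^{(j)}$ whose image lies in $W^{(N-j+1)}$.

Apply Lemma 2 to $(M_k,F)$ and to $(M_k^{-1},W)$, and call the resulting variables $\alpha$ and $\alpha'$. They are independent given $M_k$. The growth factor of the line lies between $\alpha_j\sigma_j(M_k)$ and $\sigma_j(M_k)/\alpha'_{N-j+1}$. Hence

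$$
\alpha_i\,\alpha'_{N-i+2}\,\rho_{i-1}(M_k)\le y_k\le\frac{\rho_{i-1}(M_k)}{\alpha_{i-1}\,\alpha'_{N-i+1}} .
$$

It follows that $\langle y_k^q\rangle\asymp b_{i-1}(k,q)$ for $q<1$, and then for all $q$ by Lemma 3. With Theorem 3, this completes the proof of Theorem 4. ∎

## 7. Examples and comments

### 7.1. Systems satisfying the noise condition

Non-degeneracy of the spectrum remains a standing assumption. On a manifold, Jacobians are written in a measurable orthonormal frame.

- *Independent matrices* – Let $J_n$ have a bounded density, compactly supported in $GL(N,\mathbb R)$ and bounded below near the identity. The transition density on flags is then bounded above, and bounded below near the diagonal. Since the flag manifold is compact and connected, $(H_N)$ follows by iteration.

- *Weakly perturbed flows* – Consider $dx=f\,dt+\epsilon\sum_ag_a\circ dB_a$ on a compact connected manifold, with smooth fields, sampled at integer times. Suppose that the lifts of the $g_a$ span every tangent space of the flag bundle; finitely many fields suffice for this. The lifted diffusion is elliptic, so its time-one density is continuous and strictly positive. The bound (6) is standard [26]. Thus $(H_N)$ holds for every $f$ and every $\epsilon>0$.

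- *Hamiltonian noise* – Let the manifold be symplectic and all the fields Hamiltonian. The spaces $\Gamma_n^{(i)}$ with $i\le N/2$ are isotropic, because the symplectic form is conserved while their vectors contract backward in time. Ellipticity on the bundle of isotropic flags then gives $(H_i)$, so Theorem 3 applies for $2\le i\le N/2$.

- *A solvable case* – Let $dM=dB\circ M$, where $B$ is a matrix of independent standard Brownian motions. The logarithms of the diagonal entries of $R$ are independent Brownian motions of unit variance, whose consecutive drifts differ by one [27]. Hence $\Lambda_j(q)=-q(1-q)$. The gaps equal one, but the root mean square error is
$$\langle\delta_k^2\rangle^{1/2}\asymp k^{-3/4}e^{-k/8}.$$

### 7.2. Comments

- *Transient length* – Strict convexity gives $|\Lambda_j(1/2)|<(\lambda_j-\lambda_{j+1})/2$. In a noisy system the mean error therefore decays at less than half the gap rate, and the root mean square error at less than a quarter of it. Under $(H_N)$, Theorem 4 shows that no change of algorithm removes this loss.

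- *The critical moment* – Under $(H_i)$, the Gärtner–Ellis theorem shows that $X_k/k$ has a large-deviation function $S$, the Legendre transform of $\Lambda_j$. The symmetry of $\Lambda_j$ becomes $S(\lambda)-S(-\lambda)=\lambda$, so $S'(0)=1/2$. Of the two scenarios $q_c<1$ and $q_c>1$ distinguished in Ref. [9], only the first occurs in this class.

- *Published simulations* – The Hénon-chain test in Ref. [9] concerned the second CLV, the case covered by Theorem 2. For a Fermi–Pasta–Ulam chain, that paper reports $q_c\approx0.5$, a gap of $0.053$ and a saturated rate of $0.011$–$0.013$. A parabolic $\Lambda_j$ with our symmetry would give $0.053/4\approx0.013$. The agreement is only suggestive, since Theorem 3 does not cover deterministic models. Indeed, the value reported for the Hénon chain is $q_c=0.3$.

## 8. Concluding remarks

The moments of the backward error are controlled by the two smallest singular values of a triangular block that the algorithm already generates. The difference of two consecutive finite-time exponents gives the same rates for the second CLV, and for all CLVs under sufficiently rich noise, but not in general. With such noise, the entire dependence on $q$ and on both transients is given, up to constants, by Eqs. (7) and (17).

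Two questions remain open. The first is to find which deterministic systems have $q_c=1/2$, and in particular whether strongly chaotic Hamiltonian chains do. The second concerns the constants in Theorems 3 and 4, whose dependence on the dimension and on the noise amplitude we have not controlled. This dependence determines how soon the asymptotic laws become visible in large or nearly deterministic systems.
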